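\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[A one-commutator criterion for solvability]{A one-commutator criterion for solvability and generation of minimal nonsolvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a finite group is solvable if and only if no nontrivial element is a commutator of two of its own conjugates. This lowers the number of commutators in Wilson's first-order criterion for solvability from $56$ to $1$. More precisely, every minimal nonsolvable group is generated by two conjugate elements whose commutator lies in the same class. The same criterion characterizes the prosolvable groups among profinite groups.
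\end{abstract}
\maketitle

\section{Introduction}
Wilson \cite{Wilson} showed that the solvability of a finite group can be expressed by a single first-order sentence.

\begin{thm}[Wilson] \label{thm:wilson}
A finite group $G$ is solvable if and only if no nontrivial element $g \in G$ is a product of $56$ commutators, each of which has both entries conjugate to $g$.
\end{thm}

One implication is clear, since such an element lies in every term of the derived series. For the other, one may assume that $G$ is minimal nonsolvable, so that the Frattini quotient $G/\Phi(G)$ is a minimal simple group. In the simple group itself one commutator is enough. Indeed, Bandman, Greuel, Grunewald, Kunyavski\u{\i}, Pfister and Plotkin \cite{BGGKPP} solve $g=[xgx^{-1},ygy^{-1}]$ with $g \ne 1$ in every minimal simple group, and deduce a characterization of finite solvable groups by a sequence of laws. Unlike a law, however, the condition in Theorem \ref{thm:wilson} does not obviously pass to quotients. The equation has to be solved in an arbitrary Frattini extension.

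This leaves the problem of whether a single commutator detects nonsolvability. We know of no improvement on the constant $56$, which is still the one used in \cite{Linear}. Our main result solves the problem.

\begin{thm} \label{thm:main}
A finite group $G$ is solvable if and only if no nontrivial element of $G$ is a commutator of two of its conjugates.
\end{thm}

Thus, among finite groups, the solvable ones are defined by the quasi-identity
\[ g=[g^x,g^y] \ \Longrightarrow \ g=1. \]
Neither conjugating element can be omitted; see Remark \ref{rem:sharp}. Theorem \ref{thm:main} is deduced from the following result on generation.

\begin{thm} \label{thm:gen}
Let $G$ be a finite group such that $G/\Phi(G)$ is a minimal simple group. Then there exist $a,b \in G$ such that $G=\langle a,b\rangle$ and the elements $a$, $b$ and $[a,b]$ are conjugate in $G$.
\end{thm}

In particular, Theorem \ref{thm:gen} refines the fact that every finite nonsolvable group has two conjugate elements that generate a nonsolvable subgroup (see \cite{GGKP, Guest1}). It also has a form for profinite groups.

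\begin{cor} \label{cor:profinite}
A profinite group is prosolvable if and only if no nontrivial element is a commutator of two of its conjugates.
\end{cor}

One step of the proof resembles an argument of Guest \cite{Guest2}. He pairs a given element with an \emph{involution}: in a minimal counterexample the element has very few maximal overgroups, and an involution outside all of them generates a nonsolvable group with it. We use such pairs to remove the obstructions to lifting. If a solution in $S=G/\Phi(G)$ does not lift to $G$, then some nontrivial irreducible $S$-module contains a nonzero vector of a special kind. We choose the solution so that this vector gives a line that is invariant under $b$ and under an involution lying in no proper overgroup of $b$, which is impossible. The involution is dictated by the equation, so we cannot quote the theorems of \cite{Guest2}, and we check the overgroups directly. The group $\PSL(3,3)$ needs a variant of this argument.

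The linearization in Lemma \ref{lem:lift} is the usual Fox calculus. Lifting problems of a related kind, for tuples of elements of prescribed orders, are treated by Guralnick and Tiep \cite{GT}. We use Thompson's list of minimal simple groups, but not the full classification of finite simple groups.

\section{Preliminaries}
We write $a^x=x^{-1}ax$ and $[a,b]=aba^{-1}b^{-1}$. Since $a^{-1}b^{-1}ab$ is conjugate to $[a,b]$, the theorems do not depend on this convention. The letter $c$ always denotes $[a,b]$. A \emph{solution} in a group $G$ is a quadruple $(a,b,x,y)$ of elements of $G$ with $a^x=b^y=c$.

Let $W$ be a right $\F_\ell G$-module, where $\ell$ is a prime. For $\lambda \in W$ we put
\[ \mu=\lambda(b-1), \qquad \nu=\lambda(a-1), \]
and we define the subspace
\[ E(W)=\{\lambda \in W \mid \mu a=\mu, \ \nu b=\nu\}. \]
For $\lambda \in E(W)$ we have
\begin{equation} \label{eq:par}
\lambda ab=\lambda+\mu+\nu=\lambda ba, \quad \text{and so} \quad \lambda c=\lambda.
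\end{equation}
We call a solution in a nonabelian simple group $S$ \emph{smooth} if, for every prime $\ell$ and every nontrivial irreducible $\F_\ell S$-module $W$, the only $\lambda \in E(W)$ satisfying
\begin{equation} \label{eq:obs}
\lambda=\nu y-\mu x
\end{equation}
is $\lambda=0$.

\begin{lem} \label{lem:lift}
Let $N$ be a nilpotent normal subgroup of a finite group $G$, and suppose that $S=G/N$ is nonabelian simple. Then every smooth solution in $S$ is the image of a solution in $G$.
\end{lem}
\begin{proof}
We use induction on $|N|$, and may assume that $N \ne 1$. Let $V \le N$ be a minimal normal subgroup of $G$. Since $N$ is nilpotent, it centralizes $V$. So $V$, written additively, is an irreducible left $\F_\ell S$-module under conjugation.

By induction the solution lifts to $G/V$. Thus there are $g,x,y \in G$ such that, with $a=xgx^{-1}$ and $b=ygy^{-1}$, the quadruple $(a,b,x,y)$ maps to the given solution and $[a,b]g^{-1} \in V$. Note that $g$ and $c$ act in the same way on $V$.

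Replace $(x,y,g)$ by $(u_1x,u_2y,u_3g)$, where $u_i \in V$. This replaces $a$ by $\alpha a$ and $b$ by $\beta b$, where
\[ \alpha=(1-a)u_1+xu_3, \qquad \beta=(1-b)u_2+yu_3. \]
As $aba^{-1}=cb$, the element $[a,b]g^{-1}$ of $V$ changes by
\[ L(u_1,u_2,u_3)=(1-cb)\alpha+(a-c)\beta-u_3. \]
It is therefore enough to show that the linear map $L \colon V^3 \to V$ is onto.

Let $W=V^*$, a right module, and suppose that $\lambda \in W$ vanishes on the image of $L$. Then
\begin{gather*}
\lambda(1-cb)(1-a)=0, \qquad \lambda(a-c)(1-b)=0, \\
\lambda=\lambda(1-cb)x+\lambda(a-c)y.
\end{gather*}
By the first two equations, $\lambda(1-cb)x$ is fixed by $a^x$ and $\lambda(a-c)y$ is fixed by $b^y$. Both of these elements act as $c$, so the third equation gives $\lambda c=\lambda$. The three equations now say that $\lambda \in E(W)$ and that (\ref{eq:obs}) holds. If $W$ is trivial, then $\mu=\nu=0$, and so $\lambda=0$. Otherwise $\lambda=0$ by smoothness.
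\end{proof}

In the next two lemmas, $S$ is a nonabelian simple normal subgroup of a finite group $\hat S$, the elements $a,b,c$ are conjugate in $S$, and $\omega \in \hat S$ is an involution such that
\begin{equation} \label{eq:omega}
a^\omega=a^{-1}, \qquad \langle a,c\rangle=S, \qquad \langle b,\omega a\rangle \ge S.
\end{equation}
The last condition asks that $b$ and the involution $\omega a$ generate a group containing $S$. Similar pairs appear in \cite{Guest2}.

\begin{lem} \label{lem:inv}
Let $W$ be an $\F_\ell \hat S$-module in which $S$ fixes no nonzero vector. If $\lambda \in E(W)$ and $\lambda\omega=\epsilon\lambda$ with $\epsilon=\pm1$, then $\lambda=0$.
\end{lem}
\begin{proof}
We have $\lambda \cdot \omega a=\epsilon\lambda a$ and $\lambda a \cdot \omega a=\lambda\omega=\epsilon\lambda$. Hence $\nu \cdot \omega a=-\epsilon\nu$. Also $\nu b=\nu$. So the span of $\nu$ is invariant under $S$, and since $S$ is perfect, $\nu=0$. Now $\lambda$ is fixed by $a$, and by $c$ in view of (\ref{eq:par}). Thus $\lambda=0$.
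\end{proof}

\begin{lem} \label{lem:crit}
Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] Some involution $\sigma \in S$ inverts both $a$ and $b$, and $ab\sigma$ has odd order. Moreover, $\omega$ lies in $S$ and inverts $c$, and the involutions of $S$ that invert $c$ form a single $C_S(c)$-class.
\item[(b)] We have $\omega \in \langle d,t\rangle$, where $t \in \hat S$ is an involution with $a^t=b$, and either $d=c$, or $d=ab\sigma$ for an involution $\sigma \in \hat S$ that inverts both $a$ and $b$.
\end{enumerate}
Then there exist $x,y \in S$ such that $(a,b,x,y)$ is a smooth solution.
\end{lem}
\begin{proof}
Suppose that an involution $\sigma$ inverts $a$ and $b$, and put $d=ab\sigma$. Then $d^2=c$. For $\lambda \in E(W)$, where $W$ is any module on which $\sigma$ and $S$ act, (\ref{eq:par}) gives
\begin{equation} \label{eq:d}
\begin{aligned}
\lambda d(b-1)&=\lambda ab(b^{-1}-1)\sigma=-\mu\sigma, \\
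\lambda d(a-1)&=\lambda ba(a^{-1}-1)\sigma=-\nu\sigma.
\end{aligned}
\end{equation}
Now let $W$ be a nontrivial irreducible $\F_\ell S$-module.

In case (a), we can choose $x,y \in S$ with $a^x=b^y=c$ and $\sigma^x=\sigma^y=\omega$. Let $\lambda \in E(W)$ satisfy (\ref{eq:obs}). Since $d$ has odd order, it is a power of $c$, so $\lambda d=\lambda$. By (\ref{eq:d}), $\mu\sigma=-\mu$ and $\nu\sigma=-\nu$. Therefore
\[ \lambda\omega=\nu\sigma y-\mu\sigma x=-\lambda, \]
and $\lambda=0$ by Lemma \ref{lem:inv}, applied with $\hat S=S$.

In case (b), take any $x,y \in S$ with $a^x=b^y=c$. Let $\hat W$ be the module induced from $W$ to $\hat S$. It contains $W$, and $S$ fixes no nonzero vector in it. The space $E(\hat W)$ is invariant under $c$ by (\ref{eq:par}). It is invariant under $t$, because $t$ interchanges $a$ and $b$. When $\sigma$ is given, it is invariant under $ab\sigma$ by (\ref{eq:d}). So $E(\hat W)$ is invariant under $\omega$. If it were nonzero, it would contain an eigenvector of $\omega$ with eigenvalue $\pm1$, contrary to Lemma \ref{lem:inv}. Hence $E(W)=0$.
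\end{proof}

We need two further results.

\begin{lem}[{Thompson \cite[Corollary 1]{Thompson}}] \label{lem:thompson}
A finite nonabelian simple group all of whose proper subgroups are solvable is isomorphic to one of the following:
\begin{enumerate}
\item[(1)] $\PSL(2,p)$, where $p>3$ is prime and $p \equiv \pm2 \pmod 5$;
\item[(2)] $\PSL(2,3^f)$ or $\Sz(2^f)$, where $f$ is an odd prime;
\item[(3)] $\SL(2,2^f)$, where $f$ is prime;
\item[(4)] $\PSL(3,3)$.
\end{enumerate}
\end{lem}

\begin{lem}[Weil \cite{Weil}] \label{lem:weil}
Let $q$ be odd, let $\chi$ be the quadratic character of $\F_q$, and let $F \in \F_q[X]$ be squarefree of degree $m \ge 1$. Then $|\sum_{v \in \F_q}\chi(F(v))|$ is at most $(m-1)\sqrt q$ if $m$ is odd, and at most $(m-2)\sqrt q+1$ if $m$ is even.
\end{lem}

\section{Proof of Theorem 1.3}
Let $G$ be a counterexample, and put $S=G/\Phi(G)$. The subgroup $\Phi(G)$ is nilpotent, and elements that generate $G$ modulo $\Phi(G)$ generate $G$. So, by Lemma \ref{lem:lift}, $S$ has no smooth solution with $\langle a,b\rangle=S$. We exclude each group in Lemma \ref{lem:thompson} by exhibiting one. Whenever (\ref{eq:omega}) holds, the condition $\langle a,b\rangle=S$ is automatic.

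\subsection{The groups $\PSL(2,q)$ with $q$ odd}
Here $\hat S=\PGL(2,q)$, and we use the same letter for a matrix and its image in $\hat S$. By Dickson's theorem \cite[II.8.27]{Huppert} and the minimality of $S$, a subgroup of $\hat S$ that does not contain $S$ fixes a point of the projective line over $\overline{\F}_q$, or is dihedral, or embeds in $S_4$.

For $g,h \in \SL(2,\overline{\F}_q)$ we have
\begin{equation} \label{eq:fricke}
\tr[g,h]=(\tr g)^2+(\tr h)^2+(\tr gh)^2-\tr g \cdot \tr h \cdot \tr gh-2,
\end{equation}
and $gh$ may be replaced by $g^{-1}h$ on the right. This trace equals $2$ exactly when $g$ and $h$ have a common fixed point. The matrix $gh-hg$ has trace $0$ and determinant $2-\tr[g,h]$. If it is invertible, then it inverts both $g$ and $h$. Put
\[ P(v)=v^3-2v^2-4v+4. \]

\begin{lem} \label{lem:odd}
Let $S=\PSL(2,q)$ with $q$ odd be one of the groups in Lemma \ref{lem:thompson}. Suppose that $v \in \F_q$ satisfies one of the following conditions:
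\begin{enumerate}
\item[(i)] $q \equiv 1 \pmod 4$ and $v=2$;
\item[(ii)] $q \equiv 3 \pmod 4$ is prime, and $v+2$, $v-2$, $1-v$ and $P(v)$ are nonzero squares;
\item[(iii)] $q=7$ and $v=4$;
\item[(iv)] $q=3^f$, $v=\xi+\xi^{-1}$ for a generator $\xi$ of $\F_q^*$, and $(v+2)P(v)$ is a nonzero square.
\end{enumerate}
Then $G$ is not a counterexample.
\end{lem}
\begin{proof}
In every case $(v+2)P(v)$ is a nonzero square and $v \notin \{0,1,-2\}$. Write $v=\xi+\xi^{-1}$ with $\xi \in \F_{q^2}$. In case (i), $q$ is prime and $\xi=1$. In case (ii), $\xi$ is the square of $(\sqrt{v+2} \pm \sqrt{v-2})/2 \in \F_q$, so it has odd order. This order is at least $5$, because $v \ne 2$ and $P(-1)=5$ is not a square modulo $q$. In case (iii), $\xi$ has order $8$.

The polynomial $Z^2-v^2Z+2v^2+v-2$ has discriminant $(v+2)P(v)$, so it has a root $m \in \F_q$. Every triple in $\F_q^3$ occurs as $(\tr a,\tr b,\tr ab)$ for some $a,b \in \SL(2,q)$ \cite[Theorem 1]{Macbeath}. Choose $a$ and $b$ with
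\[ \tr a=\tr b=v, \qquad \tr ab=m. \]
Then $\tr c=-v$ by (\ref{eq:fricke}).

If $v \ne 2$, it follows that $a$, $b$ and $-c$ are conjugate in $\SL(2,q)$. In case (i), these three matrices are unipotent. Two unipotent matrices $g,h$ with $\tr gh \ne 2$ are conjugate in $\SL(2,q)$ if and only if $2-\tr gh$ is a square. Here $2-m=\pm2i=(1 \pm i)^2$, where $i^2=-1$, and $2-\tr(-cb)=4$. So in all cases $a,b,c$ are conjugate in $S$. Their order in $S$ is $4$ in case (iii) and at least $5$ otherwise.

Put $\sigma=ab-ba$ and $\omega=ac-ca$. Since $a^{-1}c$ has trace $v$, (\ref{eq:fricke}) gives
\[ \det\sigma=v+2, \qquad \det\omega=(1-v)(v+2)^2. \]
So $\sigma$ and $\omega$ are involutions of $\hat S$, with $\sigma$ inverting $a$ and $b$, and $\omega$ inverting $a$ and $c$.

We now check (\ref{eq:omega}). The elements $a$ and $c$ have no common fixed point. They have order greater than $2$ and do not commute, so they lie in no dihedral group. They do not lie in a subgroup $S_4$, for then $a$, $c$ and $a^{-1}c$ would all be $4$-cycles. Hence $\langle a,c\rangle=S$.

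Next let $a'=bab^{-1}$ and $\iota=\omega a$. From $c=a(v-a')$ we get $\omega=a(a'a-aa')$. The last factor inverts $a$, so $\iota=a'a-aa'$. Using $b^2=vb-1$ and $\tr(a'a)=v^2+v$, we find that
\[ \tr(\iota b)=v\tr(a'a)-\tr(a^2b^{-1})-\tr(a^2b)=v(v+2). \]
Scale $\iota$ to have determinant $1$ over $\overline{\F}_q$. Then
\[ (\tr \iota b)^2=\frac{v^2}{1-v} \ne 0, \qquad \tr[\iota,b]-2=\frac{P(v)}{v-1} \ne 0. \]
Thus $\iota$ does not invert $b$ and has no fixed point in common with $b$. In particular, $\langle b,\iota\rangle$ is not dihedral. It could embed in $S_4$ only in case (iii). There $(\tr \iota b)^2=4$, so $\iota b$ has order $7$. Therefore $\langle b,\iota\rangle \ge S$.

Finally let $d=ab\sigma$. As $\sigma=(c-1)ba$, the element $d$ of $\hat S$ is represented by $c(c-1)^{-1}$, whose eigenvalues have ratio $\xi^{\pm1}$. So $d$ has order $q$ in case (i), and has the same order as $\xi$ otherwise.

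In cases (i) and (ii), $d$ has odd order, and $\sigma$ and $\omega$ lie in $S$ because their determinants are squares. The group $C_S(c)$ is cyclic of odd order, and the involutions of $S$ that invert $c$ form one $C_S(c)$-class. So Lemma \ref{lem:crit}(a) applies.

In cases (iii) and (iv), $d$ generates the maximal torus $C_{\hat S}(c)$. The matrix $t=a-b^{-1}$ has trace $0$ and satisfies $ta=bt$. Its determinant $2-m$ is nonzero, because $m=2$ would force $v=-2$. So $t$ is an involution of $\hat S$ that interchanges $a$ and $b$, and hence inverts $c$. Therefore $\omega t \in C_{\hat S}(c)=\langle d\rangle$, and Lemma \ref{lem:crit}(b) applies.
\end{proof}

\begin{lem} \label{lem:prime}
If $S \cong \PSL(2,p)$ is as in Lemma \ref{lem:thompson}(1), then $G$ is not a counterexample.
\end{lem}
\begin{proof}
By parts (i) and (iii) of Lemma \ref{lem:odd}, we may assume that $p \equiv 3$ or $7 \pmod{20}$ and $p>7$. We look for $v$ as in part (ii); let $n$ be the number of such $v$.

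The discriminant of $P$ is $2^4 \cdot 37$, and $P(\pm2)=-4$ and $P(1)=-1$. So the product of the four polynomials $F_1,\dots,F_4$ in (ii) is squarefree modulo $p$. Expand
\[ \Sigma=\sum_{v \in \F_p}\prod_{j=1}^4\bigl(1+\chi(F_j(v))\bigr). \]
Among the fifteen nonconstant products of the $F_j$, the degrees $1,2,3,4,5,6$ occur $3,3,2,3,3,1$ times respectively. By Lemma \ref{lem:weil}, $\Sigma \ge p-26\sqrt p-7$. The $F_j$ have at most six zeros in total, and each zero contributes at most $8$ to $\Sigma$. So
\[ 16n \ge p-26\sqrt p-55, \]
which is positive for $p \ge 784$. Table \ref{tab:primes} gives a value of $v$ for each of the $33$ remaining primes. The entries can be checked by quadratic reciprocity.
\end{proof}

\begin{table}[htp]
\centering
\caption{Values of $v$ satisfying Lemma \ref{lem:odd}(ii) for the primes $p \equiv 3,7 \pmod{20}$ with $7<p<784$.\label{tab:primes}}
\begin{tabular}{rrl@{\qquad}rrl}
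\hline
$v$ & $P(v)$ & $p$ & $v$ & $P(v)$ & $p$ \\
\hline
$17/4$ & $1769/64$ & $83, 167, 307, 463,$ & $-5$ & $-151$ & $43$ \\
 & & $487, 683, 743$ & $-13$ & $-2479$ & $47$ \\
$5/2$ & $-23/8$ & $127, 223, 607$ & $14$ & $2300$ & $227$ \\
$-5/2$ & $-113/8$ & $163, 347, 443, 547$ & $11$ & $1049$ & $503$ \\
$10/3$ & $148/27$ & $107, 263$ & $15$ & $2869$ & $523$ \\
$-10/3$ & $-1132/27$ & $67$ & $23$ & $11021$ & $563$ \\
$-26/5$ & $-21236/125$ & $103, 283, 467, 727$ & $19$ & $6065$ & $587$ \\
$6$ & $124$ & $23, 367, 383, 647$ & $31$ & $27749$ & $643$ \\
\hline
\end{tabular}
\end{table}

\begin{lem} \label{lem:three}
If $S \cong \PSL(2,3^f)$ with $f$ an odd prime, then $G$ is not a counterexample.
\end{lem}
\begin{proof}
Let $q=3^f$ and
\[ R(X)=X^3P(X+X^{-1})=X^6-2X^5-X^4-X^2-2X+1. \]
For $v=\xi+\xi^{-1}$ we have $(v+2)P(v)=(\xi+1)^2\xi^{-4}R(\xi)$. By Lemma \ref{lem:odd}(iv), it suffices to find a generator $\xi$ of $\F_q^*$ such that $R(\xi)$ is a nonzero square. If $f=3$, take $\xi$ with $\xi^3=\xi-1$. Then $\xi$ has order $26$ and $R(\xi)=\xi^6$.

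Suppose that $f \ge 5$. The cubic $P$ is irreducible over $\F_3$, so $R$ is squarefree and has no root in $\F_q$. By Lemma \ref{lem:weil}, the number of nonsquares $\xi$ for which $R(\xi)$ is a square is
\[ \frac14\sum_{\xi \ne 0}\bigl(1-\chi(\xi)\bigr)\bigl(1+\chi(R(\xi))\bigr) \ge \frac{q-10\sqrt q-3}{4}. \]
The number of nonsquares that do not generate $\F_q^*$ is at most $\sum_r (q-1)/2r$, where $r$ runs over the odd primes dividing $q-1$. If $f=5$, the first number is at least $21$ and the second is $11$.

Let $f \ge 7$. Each $r$ is congruent to $1$ modulo $2f$, so $r \ge 2f+1>9$. There are thus fewer than $f/2$ such primes, and the second number is less than $q/8$. The first number exceeds $q/8$, because $q>20\sqrt q+6$.
\end{proof}

\subsection{The groups $\SL(2,q)$ and $\Sz(q)$ with $q$ even}
Let $q=2^f$ be as in Lemma \ref{lem:thompson}, and let $\Tr$ denote the trace from $\F_q$ to $\F_2$. We regard $S$ as a group of $2 \times 2$ or $4 \times 4$ matrices, and we let $w \in S$ be the matrix with ones on the antidiagonal and zeros elsewhere.

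For $S=\SL(2,q)$, let $U$ be the lower unitriangular group, and put $z(k)=\left(\begin{smallmatrix}1&0\\k&1\end{smallmatrix}\right)$. For $S=\Sz(q)$, write $f=2n-1$ and $\theta=2^n$, and let $U$ consist of the matrices
\[ u(\alpha,\beta)=\begin{pmatrix} 1&0&0&0\\ \alpha&1&0&0\\ \alpha^{1+\theta}+\beta&\alpha^\theta&1&0\\ \alpha^{2+\theta}+\alpha\beta+\beta^\theta&\beta&\alpha&1 \end{pmatrix} \qquad (\alpha,\beta \in \F_q). \]
In this case put $z(\beta^\theta)=u(0,\beta)$. In both cases $z(k)z(k')=z(k+k')$ and $\tr(z(k)w)=k$. Let $B=N_S(U)$ and $Z=\{z(k) \mid k \in \F_q\}$. We use the following facts from \cite[II.8]{Huppert} and \cite{Suzuki}.
\begin{itemize}
\item The Sylow $2$-subgroup $U$ meets its other conjugates trivially, and it is the centralizer of each of its involutions. The involutions of $B$ are the nontrivial elements of $Z$, and $B$ acts on $Z \cong \F_q$ by scalar multiplications. All involutions of $S$ are conjugate.
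\item Every element of $S$ is a $2$-element or has odd order. There are $q-1$ classes of nontrivial elements of odd order. The centralizer of such an element is a cyclic group $T$, called a \emph{torus}. The order of $T$ is $q \pm 1$ in $\SL(2,q)$, and $q-1$ or $q \pm \theta+1$ in $\Sz(q)$. Tori of equal order are conjugate.
\item The group $N_S(T)/T$ is cyclic of order $2$ or $4$. The involutions of $N_S(T)$ invert $T$ and form one $T$-class.
\item Since $f$ is prime, every proper subgroup lies in a conjugate of $B$ or in the normalizer of a torus.
\end{itemize}
The elements $z(k)w$ with $k \ne 0$ have distinct nonzero traces. So they represent the nontrivial classes of odd order, and these classes are determined by their traces. Also $B$ acts semiregularly on the $|B|$ involutions outside $Z$, and hence transitively. It follows that
\begin{equation} \label{eq:lin}
\tr(z(k)j)=k\,\tr(z(1)j) \qquad \text{for every involution } j \notin Z.
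\end{equation}

\begin{lem} \label{lem:even}
Suppose that there is $k \in \F_q \setminus \F_2$ such that the elements of $S$ with traces $1/k^2$ and $1/(k^2+k^3)$ lie in tori of the same order. Then $G$ is not a counterexample.
\end{lem}
\begin{proof}
Put $\pi=z(1)$. We can choose a torus $T$ inverted by $\pi$, and elements $a,s \in T$ with $\tr a=1/k^2$ and $\tr s=1/(k^2+k^3)$. The involutions $\sigma=\pi s$ and $\omega=a\pi$ invert $a$ and lie outside $Z$. Put
\[ b=z(1+k)\sigma, \qquad d=ab\sigma=a\,z(1+k)=\omega z(k). \]
Then $\sigma$ inverts $b$, so $c=d^2$, and $\omega$ inverts $d$. By (\ref{eq:lin}),
\[ \tr b=(1+k)\tr s=1/k^2, \qquad \tr d=k\tr a=1/k. \]
So $d$ has odd order and $\tr c=1/k^2$. Hence $a,b,c$ are conjugate.

It remains to check (\ref{eq:omega}). Observe that $\pi$ and $z(1+k)$ are distinct commuting involutions, so no torus normalizer contains both. Also, $B$ is the only conjugate of $B$ that contains either of them.

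We have $\omega a=\pi$. The group $\langle b,\pi\rangle$ is not contained in $B$, since $\sigma \notin B$. It is not contained in $N_S(C_S(b))$, since that group contains $z(1+k)$. So $\langle b,\pi\rangle=S$.

The group $\langle a,c\rangle$ contains $d$, and therefore contains $z(1+k)$. It is not contained in $B$, since $\omega \notin B$. It is not contained in $N_S(T)$, since that group contains $\pi$. So $\langle a,c\rangle=S$, and Lemma \ref{lem:crit}(a) applies.
\end{proof}

\begin{lem}
If $S \cong \SL(2,2^f)$ with $f$ prime, then $G$ is not a counterexample.
\end{lem}
\begin{proof}
An element of trace $1/h$ lies in a torus of order $q-1$ if and only if $\Tr(h)=0$. So we need $k \notin \F_2$ with $\Tr(k^3)=0$. If $f=2$, any $k \notin \F_2$ will do. If $f$ is odd, then cubing permutes $\F_q$ and $\Tr(1)=1$, so there are $q/2-1$ choices.
\end{proof}

\begin{lem} \label{lem:sz}
If $S \cong \Sz(2^f)$ with $f \ge 5$ prime, then $G$ is not a counterexample.
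\end{lem}
\begin{proof}
The characteristic polynomial of $z(v)w$ is $X^4+vX^3+v^\theta X^2+vX+1$. If $\eta$ is a root, then $\eta+\eta^{-1}$ is a root of $Y^2+vY+v^\theta$. The numbers $q \pm \theta+1$ divide $q^2+1$, so they are prime to $q^2-1$. Hence, for $v \ne 0$, the order of $z(v)w$ divides $q-1$ if and only if $\Tr(v^{\theta-2})=0$. For $v=1/h$ we have $v^{\theta-2}=(h^{\theta-1})^\theta$, so the condition reads $\Tr(h^{\theta-1})=0$.

By Lemma \ref{lem:even}, it is therefore enough to find a common zero $k \ne 0$ of
\[ H_1(k)=\Tr(k^{\theta-1}), \qquad H_2(k)=\Tr\bigl((k^2+k^3)^{\theta-1}\bigr)=\sum_{j=2\theta-2}^{3\theta-3}\Tr(k^j). \]
Such a zero is not $1$, since $H_1(1)=1$.

If $f=5$, take $k$ with $k^5=k^2+1$. Then $\Tr(k)=0$, $k^7=k^4+k^2$ and $(k^2+k^3)^7=k^{140}=k^{16}$. So $H_1(k)=H_2(k)=0$.

Now let $f \ge 7$, so that $n \ge 4$. The number of nonzero common zeros, reduced modulo $2$, is
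\[ \sum_{k \ne 0}(1+H_1+H_2+H_1H_2)(k). \]
The sum $\sum_{k \ne 0}k^e$ equals $1$ if $q-1$ divides $e$, and $0$ otherwise. So the constant term contributes $1$. The terms $H_1$ and $H_2$ contribute $0$, since $3\theta-3<q-1$.

A monomial of $H_1H_2$ can contribute only if $j \equiv -2^i(\theta-1) \pmod{q-1}$ for some $i$ and some $j$ with $2\theta-2 \le j \le 3\theta-3$. This says that the ones among the $f$ binary digits of $j$ form a single cyclic block of length $n-1$. But $2\theta-2$ has $n$ ones, and $2\theta-1$ has $n+1$. For every other $j$, the digit in position $n+1$ is $1$, while those in positions $n$ and $n+2 \le f-1$ are $0$. As $n-1>1$, no $j$ qualifies. So the number of nonzero common zeros is odd.
\end{proof}

\subsection{The groups $\Sz(8)$ and $\PSL(3,3)$}
Two groups remain, and for these we write down the solutions.

\begin{lem}
If $S \cong \Sz(8)$, then $G$ is not a counterexample.
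\end{lem}
\begin{proof}
Let $\zeta \in \F_8$ satisfy $\zeta^3=\zeta+1$; here $\theta=4$. Put $a=u(0,\zeta^6)w$ and $t=h\,u(0,\zeta^2)h^{-1}$, where $h=u(1,\zeta^2)w$. Then $t$ is an involution. With $b=a^t$, we calculate that
\[ a=\begin{pmatrix} 0&0&0&1\\ 0&0&1&0\\ 0&1&0&\zeta^6\\ 1&0&\zeta^6&\zeta^3 \end{pmatrix}, \qquad
t=\begin{pmatrix} \zeta&\zeta^6&\zeta^4&\zeta\\ \zeta&\zeta^4&\zeta&\zeta^4\\ \zeta^6&\zeta^6&\zeta^4&\zeta^6\\ \zeta^4&\zeta^6&\zeta&\zeta \end{pmatrix}, \]
\[ b=\begin{pmatrix} \zeta^6&\zeta^5&0&1\\ \zeta^3&\zeta&1&\zeta^3\\ 0&\zeta^6&\zeta^5&\zeta^4\\ \zeta^2&1&\zeta^2&\zeta^3 \end{pmatrix}, \qquad
c=\begin{pmatrix} 1&\zeta^5&0&\zeta^2\\ \zeta^5&\zeta&\zeta^6&\zeta^5\\ 0&\zeta^6&\zeta^4&\zeta^2\\ \zeta^2&\zeta^5&\zeta^2&\zeta^4 \end{pmatrix}. \]
The elements $a,b,c$ all have trace $\zeta^3$, so they are conjugate. By the first paragraph of the proof of Lemma \ref{lem:sz}, which is valid for $q=8$, their order is not $7$, and the elements of order $5$ are those of trace $1$. So they have order $13$. The only maximal subgroup containing such an element is the normalizer of the torus that it generates.

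Every $g \in S$ satisfies $g^{-1}=wg^{\mathsf T}w$. Since $a$ and $c$ are symmetric, $\omega=w$ inverts both of them. As $t$ also inverts $c$, we have $\omega t \in C_S(c)=\langle c\rangle$.

If $c$ lay in $\langle a\rangle$, then $b$ would normalize $\langle a\rangle$, and so would commute with $a$. This is not the case, so $\langle a,c\rangle=S$. Finally, $\tr(\omega ab)=1$, so $\langle b,\omega a\rangle$ has order divisible by $65$ and equals $S$. Thus (\ref{eq:omega}) holds, and Lemma \ref{lem:crit}(b) applies with $d=c$.
\end{proof}

\begin{lem}
If $S \cong \PSL(3,3)$, then $G$ is not a counterexample.
\end{lem}
\begin{proof}
In $S=\SL(3,3)$ put
\[ a=\begin{pmatrix} 0&0&1\\ 1&0&1\\ 0&1&1 \end{pmatrix}, \qquad r=\begin{pmatrix} 1&0&0\\ 1&1&1\\ 0&0&1 \end{pmatrix}, \qquad b=a^r=\begin{pmatrix} 0&0&1\\ 0&2&1\\ 1&1&2 \end{pmatrix}. \]
Then $r^3=1$, and
\[ c=\begin{pmatrix} 2&2&0\\ 2&0&1\\ 1&1&2 \end{pmatrix}, \qquad ra^{-1}r=\begin{pmatrix} 0&1&1\\ 0&1&2\\ 1&0&0 \end{pmatrix}=c^9. \]
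Both $a$ and $c$ have the irreducible characteristic polynomial $X^3-X^2-X-1$. So $a,b,c$ are conjugate in $S$ and have order $13$. The only maximal subgroup containing $a$ is $N_S(\langle a\rangle)$ \cite{Atlas}, and it does not contain $r$, because $c \ne 1$. Hence
\[ \langle a,b\rangle=\langle a,rar^{-1}\rangle=S. \]

Let $W$ be a nontrivial irreducible module, and let $\lambda \in E(W)$. Then $\lambda$ is fixed by $e=ra^{-1}r$. From $eb=r^{-1}$ and $r^{-1}a=e^{-1}r$ we get $\lambda b=\lambda r^{-1}$ and $\lambda ba=\lambda r$. So, by (\ref{eq:par}),
\[ \mu=\lambda(r^{-1}-1), \qquad \nu=\lambda ba-\lambda b=\lambda(r-r^{-1})=\mu r^{-1}. \]
Since $b$ fixes $\nu$, the element $b^r=rar^{-1}$ fixes $\mu$. But $a$ also fixes $\mu$, so $\mu=0$ and $\nu=0$. Then $\lambda$ is fixed by $a$ and $b$, and so $\lambda=0$. Thus $E(W)=0$, and every solution $(a,b,x,y)$ is smooth.
\end{proof}

All of the groups in Lemma \ref{lem:thompson} have now been excluded, and Theorem \ref{thm:gen} follows. Note that we have found a smooth solution with $\langle a,b\rangle=S$ in every minimal simple group $S$.

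\section{Proof of Theorem 1.2}
Suppose that $g=[g^x,g^y]$. If $g$ lies in a normal subgroup $M$ of $G$, then $g$ lies in $[M,M]$. So $g=1$ if $G$ is solvable.

Conversely, suppose that $G$ is not solvable, and let $H$ be a nonsolvable subgroup of least order. Let $M$ be a maximal normal subgroup of $H$. If some maximal subgroup $K$ of $H$ did not contain $M$, then $H=KM$ would be solvable. So $M=\Phi(H)$, and $H/\Phi(H)$ is a minimal simple group. By Theorem \ref{thm:gen}, $H=\langle a,b\rangle$ with $a$, $b$ and $[a,b]$ conjugate. The element $g=[a,b]$ is nontrivial and is a commutator of two of its conjugates. This proves Theorem \ref{thm:main}.

\begin{proof}[Proof of Corollary \ref{cor:profinite}]
In a prosolvable group, an element with $g=[g^x,g^y]$ is trivial in every finite continuous quotient, so $g=1$.

Suppose that $G$ is not prosolvable. Then some closed subgroup of $G$ maps continuously onto a minimal simple group $S$. By Zorn's lemma, it contains a closed subgroup $H$ that is minimal subject to mapping onto $S$. Let $N$ be the kernel of $H \to S$, and let $L \le N$ be an open normal subgroup of $H$. By the minimality of $H$, the group $N/L$ lies in $\Phi(H/L)$, and so is nilpotent.

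Fix a smooth solution in $S$ with $c \ne 1$. By Lemma \ref{lem:lift}, the solutions in $H/L$ that lie over it form a nonempty finite set. As $L$ varies, these sets form an inverse system. A point of the inverse limit is a solution in $H$ with $c \ne 1$.
\end{proof}

\begin{remark} \label{rem:sharp}
Theorem \ref{thm:main} fails if either entry of the commutator is required to be $g$ itself, since the equation then forces $g=1$ in every finite group. This is the observation behind Baumslag's example \cite{Baumslag}. Indeed, let $h$ be a conjugate of $g$, and let $n$ be their common order. The equation $g=[g,h]$ gives $g=1$ at once. The equation $g=[h,g]$ says that $hgh^{-1}=g^2$, so $n$ divides $2^n-1$. If $n>1$ and $p$ is its smallest prime divisor, then the order of $2$ modulo $p$ divides both $n$ and $p-1$, which is impossible.
\end{remark}

\end{document}
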